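# A direct proof of the property T criterion for group type subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let two finite groups $H$ and $K$ act outerly on a II$_1$ factor $P$. Bisch and Popa showed that property T for the standard invariant of $P^H\subset P\rtimes K$ is equivalent to Kazhdan's property T for the subgroup of $\operatorname{Out}P$ generated by $H$ and $K$. We give a short proof directly from the definition, by writing the generators of the symmetric enveloping algebra as $|K|\times|K|$ matrices.

## 0. Introduction

Outer actions of two finite groups $H$ and $K$ on a II$_1$ factor $P$ give a subfactor $N=P^H\subset M=P\rtimes K$ of index $|H|\cdot|K|$. Bisch and Haagerup [BH] found that its depth and its amenability are governed by the subgroup $G\subset\operatorname{Out}P$ that the two actions generate. Bisch and Popa [BP, theorem 2.1] proved the corresponding statement for property T: the standard invariant of $N\subset M$ has it exactly when $G$ does.

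The argument in [BP] is indirect. It shows that relative property T is stable under finite index changes and under reduction by projections. It then compares the symmetric enveloping algebras of several inclusions related by basic constructions, until it reaches a diagonal subfactor. For that subfactor the result is quoted from [Po2]. Problem d) in [BP] asks for a proof that instead computes the symmetric enveloping inclusion of $N\subset M$ itself.

A second proof can be assembled from later theory. Popa and Vaes [PV] translate property T into a property of the bimodule category, and Neshveyev and Yamashita [NY] prove that this property is Morita invariant. This reduces the question to a cocycle twist of the category of $G$-graded Hilbert spaces. Closer to problem d) is the work of Brothier [Br]. He describes the symmetric enveloping inclusions of a class of planar algebras, which includes those of group type, as twisted crossed products by Hecke pairs.

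The proof given here needs no basic construction, permanence theorem, tensor category or planar algebra, and it does not assume the diagonal case. On $L^2(M)=\ell^2(K)\otimes L^2(P)$, the algebra $C^*(M,e_N,JMJ)$ turns out to be a full matrix algebra over the algebra generated by $P$, $P^{\mathrm{op}}$ and the unitaries implementing the two actions. Outerness then makes the symmetric enveloping algebra $G$-graded, and each implication of the theorem comes down to one finite averaging.

Several ingredients are borrowed. The model for the computation is Popa's treatment of diagonal subfactors [Po2, section 3]. The matrix form of $P\rtimes K$ is classical, and is used in [BDG] to describe the Jones tower of $N\subset M$. The passage between representations and bimodules is that of Connes and Jones [CJ], applied to crossed products in [A-D] and [Po1]. Averaging a central vector is a simple instance of the device in [BP, proposition 2.2].

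Section 1 contains the definitions and three textbook facts, which are all that we quote. Section 2 contains the proof.

## 1. Notions of property T

A countable group $G$ has *Kazhdan's property T* [K] if it has a *Kazhdan pair*. This is a finite set $F\subset G$ and an $\varepsilon>0$ such that a unitary representation $\pi$ has a nonzero invariant vector as soon as some unit vector $\zeta$ satisfies $\|\pi(g)\zeta-\zeta\|<\varepsilon$ for all $g\in F$. By taking direct sums one gets an equivalent form: $\pi$ has a nonzero invariant vector whenever there are unit vectors $\zeta_n$ with $\|\pi(g)\zeta_n-\zeta_n\|\to0$ for all $g\in G$.

Bimodules are Hilbert bimodules with normal actions. We write $[x,\xi]=x\xi-\xi x$, and call $\xi$ *central* for an algebra if $[x,\xi]=0$ for all its elements. For a von Neumann algebra it is enough to check this on a self-adjoint set of generators.

**Definition 1.1** ([A-D], [Po1]). A II$_1$ factor $S$ has *property T relative to* a von Neumann subalgebra $T$ if there are $\delta>0$ and a finite set $X\subset S$ with the following property. Any $S$-$S$ bimodule containing a $T$-central unit vector $\xi$ with $\|[x,\xi]\|<\delta$ for all $x\in X$ contains a nonzero $S$-central vector. We call $(X,\delta)$ a *critical pair*.

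Let $N\subset M$ be an extremal subfactor of finite index. For $x\in M$, let $L(x)$ and $R(x)=Jx^*J$ be left and right multiplication by $x$ on $L^2(M)$. Let $e_N$ be the projection onto $L^2(N)$, and put
$$\mathcal C=C^*(L(M),\,e_N,\,R(M)).$$
This algebra has a unique tracial state $\tau$ [Po2]. The *symmetric enveloping algebra* $S=M\boxtimes_{e_N}M^{\mathrm{op}}$ is the II$_1$ factor generated by $\mathcal C$ in the GNS representation of $\tau$. We denote by $T=M\vee M^{\mathrm{op}}$ the von Neumann subalgebra of $S$ generated by $L(M)$ and $R(M)$. Elements of $\mathcal C$ and their images in $S$ carry the same names.

**Definition 1.2** ([Po2]; this is also [BP, definition 1.2]). The standard invariant of $N\subset M$ has *property T* if $S$ has property T relative to $T$.

We use the following standard facts (see [KR], [AP]).

* **(F1)** A II$_1$ factor has exactly one tracial state, and has no nontrivial two-sided ideal, closed or not. In particular, a II$_1$ factor contained unitally in $\mathcal C$ is mapped normally and faithfully into $S$.
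* **(F2)** If $\alpha$ is an outer automorphism of a II$_1$ factor $P$ and $y\in P$ satisfies $ya=\alpha(a)y$ for all $a\in P$, then $y=0$. Consequently, the crossed product of $P$ by an outer action of a finite group is a II$_1$ factor.
* **(F3)** For a von Neumann subalgebra $A\subset S$, the space of $A$-central vectors in $L^2(S)$ is $L^2(A'\cap S)$.

## 2. Property T for group type inclusions

Let $P$ be any II$_1$ factor, and let $\sigma$ and $\rho$ be properly outer actions of the finite groups $H$ and $K$ on $P$. Put $N=P^H$ and $M=P\rtimes K=\sum_{k\in K}v_kP$, where $v_kav_k^*=\rho_k(a)$. This inclusion is extremal (see [BH], [BP]), so definition 1.2 applies. Let $\Gamma\subset\operatorname{Aut}P$ be the group generated by $\sigma(H)$ and $\rho(K)$. Let $G$ be its image in $\operatorname{Out}P$, with quotient map $\alpha\mapsto[\alpha]$.

**Theorem 2.1** (Bisch–Popa). *The standard invariant of $P^H\subset P\rtimes K$ has property T if and only if $G$ has Kazhdan's property T.*

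We begin by computing $\mathcal C$. On $L^2(P)$, write $a$ and $a^{\mathrm{op}}$ for left and right multiplication by $a\in P$. The formula $u_\alpha\hat b=\widehat{\alpha(b)}$ defines a unitary representation of $\operatorname{Aut}P$, and
$$u_\alpha a u_\alpha^*=\alpha(a),\qquad u_\alpha a^{\mathrm{op}}u_\alpha^*=\alpha(a)^{\mathrm{op}},\qquad u_{\operatorname{Ad}w}=w\,(w^*)^{\mathrm{op}} \tag{1}$$
for $a\in P$ and unitaries $w\in P$. The projection of $L^2(P)$ onto $L^2(N)$ is $q=|H|^{-1}\sum_h u_{\sigma_h}$.

Identify $\ell^2(K)\otimes L^2(P)$ with $L^2(M)$ by $\delta_k\otimes\hat b\mapsto\widehat{v_kb}$. Let $\mathrm{Mat}_K$ be the algebra of operators on $\ell^2(K)$, with matrix units $e_{k,l}$. We have $av_kb=v_k\rho_k^{-1}(a)b$ and $v_kbv_l=v_{kl}\rho_l^{-1}(b)$. So the generators of $\mathcal C$ are, for $a\in P$ and $l\in K$,
$$\begin{aligned}
L(a)&=\sum_k e_{k,k}\otimes\rho_k^{-1}(a), & L(v_l)&=\sum_k e_{lk,k}\otimes1,\\
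R(a)&=1\otimes a^{\mathrm{op}}, & R(v_l)&=\sum_k e_{kl,k}\otimes u_{\rho_l}^*,\qquad e_N=e_{1,1}\otimes q .
\end{aligned}\tag{2}$$

**Proposition 2.2.** $\ \mathcal C=\mathrm{Mat}_K\otimes C^*(P,\ P^{\mathrm{op}},\ u_\alpha:\alpha\in\Gamma)$.

*Proof.* The inclusion $\subset$ is read off from (2).

For the converse, consider the algebra $\sum_hPu_{\sigma_h}$. It is a homomorphic image of $P\rtimes H$, so it is simple by (F1) and (F2). Since $u_{\sigma_h}q=qu_{\sigma_h}=q$, the linear span of $PqP$ is a nonzero two-sided ideal in it, and hence is the whole algebra. As $L(a)e_NL(b)=e_{1,1}\otimes aqb$ for $a,b\in P$, we conclude that
$$e_{1,1}\otimes u_{\sigma_h}\in\mathcal C\qquad(h\in H).\tag{3}$$

Taking $h=1$ gives $e_{k,l}\otimes1=L(v_k)(e_{1,1}\otimes1)L(v_l)^*\in\mathcal C$. Therefore $\mathcal C=\mathrm{Mat}_K\otimes\mathcal D$, where $\mathcal D$ is the C$^*$-algebra of matrix entries of elements of $\mathcal C$. By (2), $\mathcal D$ contains $P$, $P^{\mathrm{op}}$ and all $u_{\rho_l}$. By (3), it contains all $u_{\sigma_h}$. $\square$

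From now on we work in $S$. We write $P$ for $1\otimes P$, which is not to be confused with $L(P)$, and set
$$Q=\mathrm{Mat}_K\otimes P^{\mathrm{op}},\qquad A=P\vee Q,\qquad p_k=e_{k,k}\otimes1,\qquad U_\alpha=1\otimes u_\alpha\quad(\alpha\in\Gamma).$$
By (F1), $P$ and $Q$ are commuting subfactors of $S$. From (2) and the identities $e_{k,l}\otimes 1=L(v_k)p_1L(v_l)^*$ and $1\otimes a=\sum_kp_kL(\rho_k(a))$, we see that
$$A\ \text{ is generated by }\ L(M),\ R(P)\ \text{ and the projections } p_k.\tag{4}$$

By (1), each $U_\alpha$ normalizes $A$, and $U_\alpha\in A$ when $\alpha$ is inner. Hence the space
$$S_g=AU_\alpha,\qquad g=[\alpha]\in G,$$
depends only on $g$. These spaces satisfy $S_1=A$, $S_gS_{g'}\subset S_{gg'}$ and $S_g^*=S_{g^{-1}}$. By proposition 2.2 they span a weakly dense $*$-subalgebra of $S$.

**Lemma 2.3.** *We have $L^2(S)=\bigoplus_{g\in G}\overline{S_g}$ and $A'\cap S=\mathbb C1$.*

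*Proof.* Let $z\in A'\cap S$, $c\in Q$ and $\alpha\in\Gamma$. Put $y=E_P(zcU_\alpha)$, where $E_P$ is the trace preserving conditional expectation. Since $zc$ commutes with $P$, we have for all $a\in P$
$$ya=\alpha(a)y\qquad\text{and}\qquad\tau(z\,ac\,U_\alpha)=\tau(ay).$$

If $\alpha$ is outer, then $y=0$ by (F2). The products $ac$ span a $\sigma$-weakly dense subspace of $A$, so $\tau(zS_g)=0$ for every $g\ne1$. With $z=1$ this shows that the $S_g$ are mutually orthogonal, which gives the first assertion.

Now suppose $\tau(z)=0$, and take $\alpha=\mathrm{id}$. Then $y$ is central in $P$, so $y=\tau(zc)1$. Likewise $E_Q(z)$ is central in $Q$, so $E_Q(z)=\tau(z)1=0$, and therefore $\tau(zc)=0$. Thus $\tau(zS_1)=0$ as well. So $\tau(zS_g)=0$ for all $g\in G$, and $z=0$. $\square$

*Proof of theorem 2.1.* **Suppose that $G$ has property T.** Choose a finite set $F\subset\Gamma$ and $\varepsilon>0$ such that $([F],\varepsilon)$ is a Kazhdan pair. We show that
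$$X=\{p_k:k\in K\}\cup\{U_\alpha:\alpha\in F\},\qquad\delta=\tfrac12\min\{\varepsilon,|K|^{-1}\}$$
form a critical pair for $T\subset S$.

Let $\xi$ be a $T$-central unit vector in an $S$-$S$ bimodule $\mathcal H$, with $\|[x,\xi]\|<\delta$ for $x\in X$. The map $\Phi(\eta)=\sum_kp_k\eta p_k$ is an orthogonal projection on $\mathcal H$. Put $\xi_0=\Phi(\xi)$. The vector $\xi-\xi_0=\sum_kp_k[p_k,\xi]$ has norm less than $|K|\delta\le\frac12$, so $\|\xi_0\|>\frac12$.

The vector $\xi_0$ commutes with every $p_k$. It commutes with $L(a)$ and $R(a)$ for $a\in P$, because these commute with $\xi$ and with the $p_k$. It commutes with $L(v_l)$, because $\xi$ does and $L(v_l)p_kL(v_l)^*=p_{lk}$. By (4), $\xi_0$ is $A$-central.

The $U_\alpha$ normalize $A$ and lie in $A$ for inner $\alpha$. So $\pi([\alpha])\eta=U_\alpha\eta U_\alpha^*$ is a well defined unitary representation of $G$ on the space of $A$-central vectors of $\mathcal H$. Since $U_\alpha$ commutes with the $p_k$, we get for $\alpha\in F$
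$$\|\pi([\alpha])\xi_0-\xi_0\|=\|\Phi([U_\alpha,\xi])\|<\delta<\varepsilon\|\xi_0\|.$$
Hence $\pi$ has a nonzero invariant vector. This vector commutes with $A$ and with all $U_\alpha$, so it is $S$-central.

**Suppose that $S$ has property T relative to $T$.** Let $\pi$ be a unitary representation of $G$ on $\mathcal V$, with unit vectors $\zeta_n$ such that $\|\pi(g)\zeta_n-\zeta_n\|\to0$ for all $g$. Averaging $\zeta_n$ over the finite subgroup $[\rho(K)]$ changes it by a vector that tends to $0$. After normalizing, we may therefore assume that each $\zeta_n$ is fixed by $[\rho(K)]$.

By lemma 2.3 there is a unitary $W$ on $L^2(S)\otimes\mathcal V$ which equals $1\otimes\pi(g)$ on $\overline{S_g}\otimes\mathcal V$. Let $x\in S$ act on the left by $W(x\otimes1)W^*$, and on the right by right multiplication on the first tensor factor. Both actions are normal. An element $x\in S_g$ acts on the left as $x\otimes\pi(g)$, so the two actions commute and we have an $S$-$S$ bimodule.

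For $x\in S$, write $\hat x=\sum_gx_g$ with $x_g\in\overline{S_g}$. Then $x\cdot(\hat1\otimes\zeta)=W(\hat x\otimes\zeta)=\sum_gx_g\otimes\pi(g)\zeta$, and so
$$\|[x,\hat1\otimes\zeta]\|^2=\sum_{g\in G}\|x_g\|_2^2\,\|\pi(g)\zeta-\zeta\|^2\qquad(x\in S,\ \zeta\in\mathcal V).\tag{5}$$

By (2), $L(M)$ and $R(P)$ lie in $S_1$, and $R(v_l)\in S_{[\rho_l]^{-1}}$. These elements generate $T$, so (5) shows that the unit vectors $\hat1\otimes\zeta_n$ are $T$-central. By (5) and dominated convergence, $\|[x,\hat1\otimes\zeta_n]\|\to0$ for every $x\in S$. The hypothesis therefore provides a nonzero $S$-central vector $\eta\in L^2(S)\otimes\mathcal V$.

On both sides, $A=S_1$ acts on the first tensor factor only. The coefficients of $\eta$ along an orthonormal basis of $\mathcal V$ are thus $A$-central vectors of $L^2(S)$. By (F3) and lemma 2.3 they are multiples of $\hat1$, so $\eta=\hat1\otimes\zeta$ with $\zeta\ne0$. Taking $x=U_\alpha$ in (5) gives $\pi([\alpha])\zeta=\zeta$ for all $\alpha\in\Gamma$. Hence $G$ has property T. $\square$

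**Remark 2.4.**

i) As in [BP], the factor $P$ need not be hyperfinite or separable, the images of $H$ and $K$ in $G$ may intersect, and $G$ need not lift to $\operatorname{Aut}P$. No cocycle enters the proof, because the unitaries $U_\alpha$ are indexed by $\Gamma$ and only the spaces $AU_\alpha$ are indexed by $G$.

ii) Proposition 2.2 and lemma 2.3 exhibit $M\boxtimes_{e_N}M^{\mathrm{op}}$ as a cocycle crossed product by $G$ of the factor $A\cong\mathrm{Mat}_K\otimes P\,\bar\otimes\,P^{\mathrm{op}}$. The position of $M\vee M^{\mathrm{op}}$ inside it is given by (2). This is the computation asked for in [BP, problem d)].

iii) The examples in [BP], among them the irreducible infinite depth subfactor of index $6$ with property T, come from applying theorem 2.1 to suitable groups. They therefore no longer depend on the permanence result [BP, theorem 2.6], which we have neither used nor reproved.

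## References

[A-D] C. Anantharaman-Delaroche, *On Connes' property T for von Neumann algebras*, Math. Japon. 32 (1987), 337–355.

[AP] C. Anantharaman and S. Popa, *An introduction to II$_1$ factors*, book manuscript, UCLA.

[BDG] D. Bisch, P. Das and S. K. Ghosh, *The planar algebra of group-type subfactors*, J. Funct. Anal. 257 (2009), 20–46; arXiv:0807.4134.

[BH] D. Bisch and U. Haagerup, *Composition of subfactors: new examples of infinite depth subfactors*, Ann. Sci. École Norm. Sup. 29 (1996), 329–383.

[BP] D. Bisch and S. Popa, *Examples of subfactors with property T standard invariant*, Geom. Funct. Anal. 9 (1999), 215–225; arXiv:math/9804056.

[Br] A. Brothier, *On fixed point planar algebras*, arXiv:1603.01205.

[CJ] A. Connes and V. F. R. Jones, *Property T for von Neumann algebras*, Bull. London Math. Soc. 17 (1985), 57–62.

[K] D. Kazhdan, *Connection of the dual space of a group with the structure of its closed subgroups*, Funct. Anal. Appl. 1 (1967), 63–65.

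[KR] R. V. Kadison and J. R. Ringrose, *Fundamentals of the theory of operator algebras II*, Academic Press, 1986.

[NY] S. Neshveyev and M. Yamashita, *Drinfeld center and representation theory for monoidal categories*, Comm. Math. Phys. 345 (2016), 385–434; arXiv:1501.07390.

[Po1] S. Popa, *Correspondences*, INCREST preprint, 1986.

[Po2] S. Popa, *Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T*, Doc. Math. 4 (1999), 665–744.

[PV] S. Popa and S. Vaes, *Representation theory for subfactors, λ-lattices and C\*-tensor categories*, Comm. Math. Phys. 340 (2015), 1239–1280; arXiv:1412.2732.
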